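\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wout}{w_{\mathrm{out}}}

\title{Non-uniqueness of Loewner energy minimizers\\ with prescribed welding points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem, introduced by Wang, of minimizing the Loewner energy among Jordan curves whose conformal welding sends $n$ given points to $n$ given points. Its companion problem, in which the curve passes through $n$ given points, has a unique solution in each isotopy class. We prove that uniqueness fails for the welding problem: for every sufficiently large $n$, some data have at least two minimizers. We also show that the minimizer is unique exactly where the minimal energy is differentiable, and hence for almost all data. It is always unique if $n=4$, or if the minimal energy is below a constant that does not depend on $n$.
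\end{abstract}

\section{Introduction}

\subsection{Background on the Loewner energy}

The Loewner energy of a chord is the Dirichlet energy of its driving function \cite{FS,W1}. It is the large deviation rate function of SLE$_\kappa$ as $\kappa\to0$ \cite{PW}. Rohde and Wang \cite{RW} extended it to a M\"obius invariant energy $I(\eta)$ of Jordan curves, which is a multiple of the universal Liouville action of Takhtajan and Teo \cite{TT,W2}.

\textbf{Conformal welding.} Let $\HH$ and $\HH^*$ be the upper and lower half-planes. Let $\eta$ be an oriented Jordan curve, with complementary components $\Omega$ on its left and $\Omega^*$ on its right. If $f:\HH\to\Omega$ and $g:\HH^*\to\Omega^*$ are conformal, the homeomorphism $h=g^{-1}\circ f$ of $\R\cup\{\infty\}$ is a \emph{welding} of $\eta$.

\textbf{Energy.} We write $\D(u)=\frac1\pi\int|\nabla u|^2$, where the integral is over the domain of $u$. If $\eta$ passes through $\infty$ and $f,g$ fix $\infty$, then by \cite{W2},
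\begin{equation}\label{eq:energy}
I(\eta)=\D(\log|f'|)+\D(\log|g'|).
\end{equation}
Curves of finite energy are chord-arc quasicircles (see \cite{Bis,VW}). In particular they are determined by $h$ up to a M\"obius map, and we write $I(h)=I(\eta)$. We set $I(h)=\infty$ if $h$ is not the welding of such a curve.

\subsection{The welding problem and circular polygons}

Fix $n\ge4$ and two cyclically ordered $n$-tuples $(x_j)$ and $(y_j)$ in $\R\cup\{\infty\}$. After applying M\"obius maps, we may assume that
\[
0=x_1<\dots<x_{n-1}=1,\qquad 0=y_1<\dots<y_{n-1}=1,\qquad x_n=y_n=\infty .
\]
The \emph{data} $d=(x_2,\dots,x_{n-2};\,y_2,\dots,y_{n-2})$ range over an open set $\T_n\subset\R^{2n-6}$. We define
\[
\U(d)=\inf\{I(h):\ h(x_j)=y_j\text{ for }1\le j\le n\},
\]
and call a welding that attains the infimum a \emph{minimizer} for $d$.

To describe minimizers, let $\vartheta:\R\to\R$ be continuous and zero outside $(0,1)$, and put $\gamma_\vartheta(s)=\int_0^se^{i\vartheta}$. We call $\vartheta$ \emph{simple} if $\gamma_\vartheta$ is injective.

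\begin{df}
A \emph{polygon} $p$ consists of nodes $0=s_1<\dots<s_{n-1}=1$ and a simple function $\vartheta$ that is affine between consecutive nodes. Its curve is $\eta=\gamma_\vartheta(\R)\cup\{\infty\}$, and its vertices are $z_j=\gamma_\vartheta(s_j)$ and $z_n=\infty$.
\end{df}

Thus $\eta$ is a $C^1$ curve made of two horizontal rays and $n-2$ circular arcs or segments $A_j=\gamma_\vartheta([s_j,s_{j+1}])$. We denote the length of $A_j$ by $\ell_j$ and its signed curvature by $k_j$. The interior nodes and the values of $\vartheta$ at them identify the set $\PP_n$ of polygons with an open subset of $\R^{2n-6}$ (Lemma~\ref{lem:open}).

For a polygon, we normalize $f$ and $g$ to send $(0,1,\infty)$ to $(z_1,z_{n-1},\infty)$. The preimages $x_j=f^{-1}(z_j)$ and $y_j=g^{-1}(z_j)$ define a map
\[
\Phi:\PP_n\to\T_n
\]
between spaces of the same dimension. We call $p$ \emph{minimizing} if its welding is a minimizer for $\Phi(p)$. The following description is essentially due to Wang \cite{W3}. We include a proof in Section~\ref{sec:class}.

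\begin{prop}\label{prop:class}
Every $d\in\T_n$ has a minimizer. The minimizers for $d$ are in bijection with the minimizing polygons in $\Phi^{-1}(d)$.
\end{prop}

\subsection{Main result: Failure of uniqueness}

Wang \cite{W3} studied the welding problem alongside the problem of minimizing $I$ among curves through $n$ given points, and found many symmetries between the two. For the latter problem, Bonk, Junnila, Rohde and Wang \cite{BJRW} proved that each isotopy class contains exactly one minimizer. To our knowledge, uniqueness for the welding problem has remained open. We show that it is false.

\begin{thm}\label{thm:main}
There exists $n_0$ such that, for every $n\ge n_0$, some $d\in\T_n$ has at least two minimizers.
\end{thm}

In particular, a $C^1$ circular polygon is not determined, up to M\"obius maps, by the conformal types of its marked inside and outside together with its energy.

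The failure cannot be seen on a single arc.

\begin{prop}\label{prop:onearc}
Let $h$ be the welding of a polygon. If $h_1$ agrees with $h$ outside one of the $n$ intervals between consecutive points $x_j$, then $I(h_1)\ge I(h)$. Nevertheless, for every $n\ge n_0$ there are polygons in $\PP_n$ that are not minimizing.
\end{prop}

\subsection{Where uniqueness holds}

We write $Sf=(f''/f')'-\frac12(f''/f')^2$ for the Schwarzian derivative.

\begin{thm}\label{thm:unique}
Let $n\ge4$ and $d\in\T_n$.
\begin{enumerate}
\item The function $\U$ is locally Lipschitz. It is differentiable at $d$ if and only if $d$ has a unique minimizer. In that case, for $2\le j\le n-2$,
\begin{equation}\label{eq:acc}
\partial_{x_j}\U=-2\operatorname{Res}_{x_j}Sf,\qquad \partial_{y_j}\U=-2\operatorname{Res}_{y_j}Sg .
\end{equation}
In particular, almost every $d$ has a unique minimizer.
\item If $n=4$, every $d$ has a unique minimizer.
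\item There is $\varepsilon_0>0$, independent of $n$, such that $d$ has a unique minimizer whenever $\U(d)<\varepsilon_0$.
\end{enumerate}
\end{thm}

Together, Theorems~\ref{thm:main} and~\ref{thm:unique} show that $\U$ is not $C^1$ when $n\ge n_0$.

\subsection{Comments and further questions}

The possibility of two minimizers is suggested by the work of Krusell, Wang and Wu \cite{KWW} on Dub\'edat's commutation relations \cite{Dub}. They classify the curves that satisfy compatible local conditions at two marked points, and the local data turn out to be the gradient of a single potential. In the semiclassical limit \cite[Section~4]{KWW}, an exact identity compares each candidate with all of its competitors. The resulting minimal energy has a corner precisely where there are two minimizers.

Our argument resembles this scheme, with re-welding of arcs in place of Loewner growth. The candidates are the polygons, the gradient relation is \eqref{eq:acc}, and the exact identity is Proposition~\ref{prop:identity}. The two minimizers in \cite{KWW} are mirror images passing on opposite sides of a marked point. No such topological choice exists here. We instead find three arcs that can be improved jointly, though not separately, and then apply invariance of domain.

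Let us mention other related work. Uniqueness holds for multichords with a given link pattern \cite{PW}, and for slits that weld one given pair of points \cite{Mes}. Minimizers through given points are piecewise geodesic \cite{RW,MRW}, and an analogue of \eqref{eq:acc} for them is proved in \cite{BJRW}. Our main external tool is the cutting and welding identity of Viklund and Wang \cite{VW}. The link between uniqueness and differentiability uses a standard semiconcavity argument; see \cite{CS}.

Our proof does not give an explicit $n_0$. We do not know the least $n$ for which uniqueness fails.

\section{Classification of minimizers}\label{sec:class}

In this section, we rewrite the problem as a Dirichlet problem with $n-2$ constraints. We then prove Proposition~\ref{prop:class} and study how minimizers depend on the data.

\subsection{A Dirichlet formulation}

Let $\E$ and $\E^*$ be the spaces of real functions on $\HH$ and $\HH^*$ with square integrable gradient. We use the same letter for a function and its trace on $\R$. Both are Hilbert spaces, with squared norm $\D(u)+(\int_0^1u)^2$. By Lemma~\ref{lem:MT}, $e^u\in L^q_{\rm loc}(\R)$ for all $q<\infty$, and $e^{u_m}\to e^u$ in $L^q_{\rm loc}(\R)$ whenever $u_m\to u$ weakly. Put $E(u,v)=\D(u)+\D(v)$.

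\begin{thm}[Viklund--Wang {\cite[Theorems~1.1 and~1.2]{VW}}]\label{thm:VW}
For $(u,v)\in\E\times\E^*$, the relation $\int_0^xe^u=\int_0^{h(x)}e^v$ defines a homeomorphism $h$ of $\R$. It is the welding $g^{-1}\circ f$ of a finite energy curve $\eta$ through $\infty$. There is a function $\varphi$ on $\C$ such that
\[
u=\varphi\circ f+\log|f'|,\qquad v=\varphi\circ g+\log|g'|,\qquad E(u,v)=I(\eta)+\D(\varphi).
\]
\end{thm}

Let $X_j=[x_j,x_{j+1}]$ and $Y_j=[y_j,y_{j+1}]$. We call $(u,v)$ \emph{admissible} for $d$ if
\begin{equation}\label{eq:adm}
\int_{X_j}e^u=\int_{Y_j}e^v,\qquad 1\le j\le n-2.
\end{equation}
Adding the same constant to $u$ and $v$ changes neither \eqref{eq:adm} nor $E$. We call the pair \emph{normalized} if $\int_0^1e^u=1$.

\begin{cor}\label{cor:pairs}
The number $\U(d)$ is the infimum of $E$ over admissible pairs. The map $h\mapsto(\log|f'|,\log|g'|)$, with $\eta$ suitably scaled, is a bijection from minimizers to normalized minimizing pairs.
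\end{cor}

\begin{proof}
Suppose that $I(h)<\infty$ and $h(x_j)=y_j$ for all $j$. Then $(\log|f'|,\log|g'|)$ is admissible, since both sides of \eqref{eq:adm} are the length of the same arc. Its energy is $I(h)$ by \eqref{eq:energy}.

Conversely, by Theorem~\ref{thm:VW}, an admissible pair gives a welding $h$ with $h(x_j)=y_j$ and $I(h)\le E(u,v)$. Equality holds only if $\varphi$ is constant.
\end{proof}

\subsection{Dependence on the data}

Fix reference data in $\T_n$. For $2\le j\le n-2$, choose a real $\psi_j\in C_c^\infty(\C)$ that is symmetric under conjugation, equals $1$ near $x_j$, and vanishes near the other $x_i$. With $\partial_1,\partial_2$ the partial derivatives in the plane, set
\begin{equation}\label{eq:P}
P_j(u)=\frac1\pi\int_\HH\Big[\big((\partial_2u)^2-(\partial_1u)^2\big)\partial_1\psi_j-2\,\partial_1u\,\partial_2u\,\partial_2\psi_j-2\,\nabla u\cdot\nabla\partial_1\psi_j\Big].
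\end{equation}
Define analogous quantities for $v$ and the points $y_j$, and collect all of them in a vector $P(u,v)\in\R^{2n-6}$. The map $P$ is continuous on $\E\times\E^*$, and $|P|\le C(1+E)$.

\begin{lem}\label{lem:support}
Let $d,d'$ lie in a small neighborhood of the reference data, and let $(u,v)$ be admissible for $d$. Then
\[
\U(d')\le E(u,v)+P(u,v)\cdot(d'-d)+C\big(1+E(u,v)\big)|d'-d|^2 .
\]
\end{lem}

\begin{proof}
The map $T(z)=z+\sum_j(x_j'-x_j)\psi_j(z)$ is a diffeomorphism of $\overline\HH$ that sends $X_j$ onto $X_j'$. The function $\hat u=(u-\log\partial_1T)\circ T^{-1}$ satisfies $\int_{X_j'}e^{\hat u}=\int_{X_j}e^u$. Define $\hat v$ in the same way. Then $(\hat u,\hat v)$ is admissible for $d'$. Changing variables gives
\[
\pi\D(\hat u)=\int_\HH\big|(DT)^{-\top}\nabla(u-\log\partial_1T)\big|^2\det DT .
\]
Taylor expansion of the integrand in $x'-x$ gives the linear term \eqref{eq:P} and the stated remainder.
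\end{proof}

Smooth weldings have finite energy, so $\U$ is finite. By Lemma~\ref{lem:support}, it is upper semicontinuous.

\begin{lem}\label{lem:compact}
Every $d$ has a minimizing pair. If $d_m\to d$ and $(u_m,v_m)$ are normalized minimizing pairs for $d_m$, then a subsequence converges in norm to a normalized minimizing pair for $d$.
\end{lem}

\begin{proof}
We have $\limsup E(u_m,v_m)\le\U(d)$ and $\int_0^1e^{u_m}=\int_0^1e^{v_m}=1$. By Jensen's inequality and Lemma~\ref{lem:MT}, the means of $u_m$ and $v_m$ over $[0,1]$ are bounded. So a subsequence converges weakly to some $(u,v)$. The exponentials converge in $L^2_{\rm loc}$, so $(u,v)$ is normalized and admissible for $d$. Hence
\[
\U(d)\le E(u,v)\le\liminf E(u_m,v_m)\le\limsup E(u_m,v_m)\le\U(d).
\]
The limit is therefore minimizing, and convergence of the energies gives convergence in norm. The same argument, applied to a minimizing sequence for fixed $d$, gives existence.
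\end{proof}

\subsection{Minimizers are polygons}

Let $u\in\E$ be harmonic, with harmonic conjugate $\tilde u$. For $a\in C_c^\infty(\overline\HH)$, the Cauchy--Riemann equations give $\int_\HH\nabla u\cdot\nabla a=-\int_\R\tilde u\,a'$. Such test functions are dense in $\E$ modulo constants. Hence, for compactly supported $\sigma\in L^2(\R)$ with $\int\sigma=0$,
\begin{equation}\label{eq:weak}
\int_\HH\nabla u\cdot\nabla a=\int_\R\sigma a\quad\text{for all }a\in\E
\qquad\Longleftrightarrow\qquad \tilde u'=\sigma\ \text{ on }\R .
\end{equation}
In $\HH^*$, the right-hand condition becomes $\tilde v'=-\sigma$.

\begin{lem}\label{lem:neumann}
For a polygon, the pair $(u,v)=(\log|f'|,\log|g'|)$ belongs to $\E\times\E^*$. For all $a\in\E$ and $b\in\E^*$,
\begin{equation}\label{eq:neumann}
\int_\HH\nabla u\cdot\nabla a=\sum_jk_j\int_{X_j}ae^u,\qquad
\int_{\HH^*}\nabla v\cdot\nabla b=-\sum_jk_j\int_{Y_j}be^v .
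\end{equation}
\end{lem}

\begin{proof}
The curve is $C^{1,1}$ on the sphere, so it has finite energy \cite{RW}. By Lindel\"of's theorem \cite[Chapter~3]{Pom}, $\tilde u=\arg f'$ extends continuously to $\R$, with boundary values $\vartheta(\int_0^xe^u)$. Its derivative is $\sigma=\sum_jk_j\mathbf 1_{X_j}e^u$, and $\int\sigma=\vartheta(1)=0$. Now apply \eqref{eq:weak}. The argument for $g$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Existence follows from Corollary~\ref{cor:pairs} and Lemma~\ref{lem:compact}. Let $(u,v)=(\log|f'|,\log|g'|)$ be a normalized minimizing pair.

The constraints \eqref{eq:adm} are $C^1$ on $\E\times\E^*$. Their differentials are independent, as one sees by testing with functions whose traces are supported in a single $X_j$. The Lagrange multiplier rule therefore gives \eqref{eq:neumann} for some real numbers $k_j$. Taking $a=1$ gives $\sum_jk_j\int_{X_j}e^u=0$. By \eqref{eq:weak}, $\tilde u'=\sum_jk_j\mathbf 1_{X_j}e^u$ on $\R$.

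Since $\eta$ is chord-arc, $f$ is locally absolutely continuous on $\R$, with derivative $e^{u+i\tilde u}$. So the tangent angle of $\eta$ is a continuous function of arclength. It has slope $k_j$ on $f(X_j)$, and it takes the same constant value on the two unbounded arcs. After a rigid motion, $\eta$ is the curve of a unique polygon $p$ with vertices $f(x_j)$, and $\Phi(p)=d$. Conversely, $p$ determines the normalized maps $f$ and $g$, and hence $h$.
\end{proof}

\begin{lem}\label{lem:open}
Simplicity of $\vartheta$ is an open condition in the uniform norm. The map $\Phi$ is continuous. If $d_m\to d$ and $p_m$ is a minimizing polygon for $d_m$, then a subsequence converges in $\PP_n$ to a minimizing polygon for $d$.
\end{lem}

\begin{proof}
Suppose that $\vartheta_m\to\vartheta$ uniformly and $\gamma_{\vartheta_m}(t_m)=\gamma_{\vartheta_m}(t_m')$ with $t_m<t_m'$. By equicontinuity of the $\vartheta_m$, the differences $t_m'-t_m$ are bounded below. The times are bounded, because $|\gamma_{\vartheta_m}(s)-s|\le2$ and each ray is injective. Passing to the limit shows that $\vartheta$ is not simple. This proves the first claim.

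If $p_m\to p$ in $\PP_n$, the parametrized curves converge uniformly on the sphere. By Rad\'o's theorem \cite[Chapter~2]{Pom}, so do the normalized conformal maps. Hence $\Phi(p_m)\to\Phi(p)$.

For the last claim, use Lemma~\ref{lem:compact}. The lengths $\ell_j=\int_{X_j}e^u$ converge. The curvatures converge by \eqref{eq:neumann}, applied with a fixed function $a$ whose trace is nonnegative, nonzero and supported in the interior of the limiting interval $X_j$.
\end{proof}

\section{Comparison of a polygon with its competitors}\label{sec:identity}

In this section, we give an exact formula for the energy gained or lost by re-welding a polygon. We then deduce the statements on optimality.

\subsection{The comparison identity}

For a finite nonzero measure $\nu$ of mass $|\nu|$, define
\begin{equation}\label{eq:Lambda}
\Lambda_\nu(a)=|\nu|\log\Big(\frac1{|\nu|}\int e^a\dd\nu\Big)-\int a\dd\nu
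=\min_{c\in\R}\int\big(e^{a-c}-1-(a-c)\big)\dd\nu .
\end{equation}
The last integrand is nonnegative. So $\Lambda_\nu(a)$ is nonnegative and increasing in $\nu$. We write $\Lambda_A$ when $\nu$ is arclength on a set $A$.

Fix a polygon, and let $(u,v)=(\log|f'|,\log|g'|)$. Given $(a,b)\in\E\times\E^*$, define $w$ on $\C\setminus\eta$ by $w=a\circ f^{-1}$ in $\Omega$ and $w=b\circ g^{-1}$ in $\Omega^*$. The pair $(u+a,v+b)$ is admissible for $\Phi(p)$ exactly when the two traces of $e^w$ on $A_j$ have the same arclength integral, for every $j$.

If $k_j\ne0$, let $B_j$ be the open disc whose boundary contains $A_j$. We denote by $\win$ the trace of $w$ on $A_j$ from the side of $B_j$, and by $\wout$ the other trace.

\begin{prop}\label{prop:identity}
If $(u+a,v+b)$ is admissible, then $\Delta:=\pi\big(E(u+a,v+b)-I(\eta)\big)$ satisfies
\begin{align}
\Delta&=\int_{\C\setminus\eta}|\nabla w|^2+2\sum_j|k_j|\int_{A_j}(\win-\wout)\dd s\label{eq:id1}\\
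&=\int_{\C\setminus\eta}|\nabla w|^2-2\sum_j|k_j|\big(\Lambda_{A_j}(\win)-\Lambda_{A_j}(\wout)\big).\label{eq:id2}
\end{align}
\end{prop}

\begin{proof}
Expand the squares and apply \eqref{eq:neumann}. This gives
\[
\Delta=\int_\HH|\nabla a|^2+\int_{\HH^*}|\nabla b|^2+2\sum_jk_j\Big(\int_{X_j}ae^u-\int_{Y_j}be^v\Big).
\]
The Dirichlet integral is conformally invariant. The measures $e^u\dd x$ and $e^v\dd x$ are the pullbacks of arclength. The disc $B_j$ lies on the left of $A_j$ exactly when $k_j>0$. These three facts give \eqref{eq:id1}. By admissibility, the logarithmic terms of $\Lambda_{A_j}(\win)$ and $\Lambda_{A_j}(\wout)$ coincide, which gives \eqref{eq:id2}.
\end{proof}

An arc along which $w$ has no jump contributes nothing to either sum. This lets us study a few arcs without knowing the rest of the curve.

\subsection{Three cases of optimality}

The Lebedev--Milin inequality (see \cite{OPS}) states that, for a disc $B$ of radius $R$ and $w\in W^{1,2}(B)$,
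\begin{equation}\label{eq:LM}
\Lambda_{\partial B}(w)\le\frac R2\int_B|\nabla w|^2 .
\end{equation}
Since $\Lambda_\nu$ increases with $\nu$, it follows that
\begin{equation}\label{eq:disc}
2|k_j|\,\Lambda_{A_j}(\win)\le\int_{B_j}|\nabla w|^2\qquad\text{whenever }w\in W^{1,2}(B_j).
\end{equation}

\begin{proof}[Proof of the first statement of Proposition~\ref{prop:onearc}]
We may assume $I(h_1)<\infty$. Let $(u+a,v+b)$ be the pair of $h_1$. Almost everywhere outside the exceptional interval,
\[
e^{u-v\circ h}=h'=h_1'=e^{u+a-(v+b)\circ h}.
\]
So $w$ has no jump outside the corresponding arc. If that arc is straight, then $\Delta\ge0$ by \eqref{eq:id1}. Otherwise it is some $A_j$, which does not meet $B_j$. Then $w\in W^{1,2}(B_j)$, and $\Delta\ge0$ by \eqref{eq:id2} and \eqref{eq:disc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(2)]
Let $p\in\PP_4$ be minimizing. Its two bounded arcs turn by angles $\theta$ and $-\theta$. If $\theta=0$, then $w$ is locally constant for any other minimizer, by \eqref{eq:id1}, and uniqueness follows. By reflection we may thus assume $0<\theta<2\pi$. The discs $B_1$ and $B_2$ are externally tangent, with radii $R_1$ and $R_2$ say.

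We claim that neither disc meets $\eta$. The disc $B_1$ is centered at $iR_1$, and it misses the first ray and both arcs. The last ray is $z_3+[0,\infty)$, where
\[
z_3=(R_1+R_2)\big(\sin\theta+i(1-\cos\theta)\big)\notin B_1 .
\]
If this ray met $B_1$, we would have $\operatorname{Re}z_3<0$, so $\theta>\pi$. Then $A_1$ would contain the right half of $\partial B_1$, through which the ray leaves $B_1$. This contradicts simplicity. Rotating by $\pi$ and reversing the orientation gives the claim for $B_2$.

Let $(u+a,v+b)$ be the pair of any minimizer, with conformal map $f_1$ in place of $f$. By \eqref{eq:id2} and \eqref{eq:disc},
\[
0=\Delta\ge\int_{\C\setminus(\eta\cup B_1\cup B_2)}|\nabla w|^2 .
\]
So the harmonic function $a=\log|f_1'/f'|$ is constant on an open set, and hence everywhere. Thus $f_1$ is an affine image of $f$, and the two weldings agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(3)]
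Let $p$ be a minimizing polygon with $I(\eta)\le1$. All constants in this proof are universal. Let $H_j\subset\HH$ be the half-disc with diameter $X_j$. These half-discs are disjoint.

Choose a function $a_0$ on $H_j$, with $0\le a_0\le1$ and $\D(a_0)\le C$, that equals $1$ on the middle third of $X_j$ and vanishes near the semicircle. Apply \eqref{eq:neumann} to $a_0$. With Lemma~\ref{lem:weighted}, this gives $|k_j|\ell_j\le C\sqrt{I(\eta)}$. If $k_j>0$, the same lemma then gives, for every competitor,
\[
|k_j|\,\Lambda_{A_j}(\win)\le C\sqrt{I(\eta)}\int_{H_j}|\nabla a|^2 .
\]
If $k_j<0$, the corresponding bound holds with $b$ and the half-disc below $Y_j$. By \eqref{eq:id2},
\[
\Delta\ge\big(1-C\sqrt{I(\eta)}\big)\int_{\C\setminus\eta}|\nabla w|^2 .
\]
If $I(\eta)$ is small enough, $\Delta=0$ forces $a$ to be constant, and we conclude as above.
\end{proof}

\section{Non-uniqueness}\label{sec:nonunique}

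The goal of this section is to prove Theorem~\ref{thm:main}. We first exhibit three arcs that no minimizer can contain. We then join a polygon containing them to the straight line.

\subsection{Three arcs that cannot be optimal together}

Let $D_1,D_2,D_3$ be the open unit discs centered at $0$, $1$ and $e^{i\pi/3}$. Put
\[
K=D_1\cap D_2\cap D_3,\qquad V=D_1\cup D_2\cup D_3 .
\]
The set $K$ is a Reuleaux triangle. Let $\varrho$ be the rotation of order three that sends $D_1$ to $D_2$. The three circles cross at six points. Four of them lie on $\partial D_1$, at angles $0$, $\pi/3$, $2\pi/3$ and $5\pi/3$. They divide $\partial D_1$ as follows.
\[
\begin{array}{c|cccc}
\text{angles}&(0,\frac\pi3)&(\frac\pi3,\frac{2\pi}3)&(\frac{2\pi}3,\frac{5\pi}3)&(\frac{5\pi}3,2\pi)\\[2pt]\hline
\text{inner side}&K&V\setminus K&V\setminus K&V\setminus K\\
\text{outer side}&V\setminus K&V\setminus K&\C\setminus V&V\setminus K
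\end{array}
\]
For small $\delta>0$, define
\[
\Gamma_1=\{e^{it}:\ \delta^2/2\le t\le5\pi/3-\delta^2/2\},\qquad \Gamma_2=\varrho(\Gamma_1),\qquad\Gamma_3=\varrho^2(\Gamma_1).
\]
The circles $\partial D_1$ and $\partial D_2$ meet at $e^{\pm i\pi/3}$. The arc $\Gamma_1$ omits $e^{-i\pi/3}$, and $\Gamma_2$ omits $\varrho(1)=e^{i\pi/3}$. By symmetry, the three arcs are pairwise disjoint.

\begin{prop}\label{prop:three}
There exist $\delta,\varepsilon_1>0$ with the following property. Suppose that, after a similarity, three of the arcs $A_j$ of a polygon are $\Gamma_i+e_i$, $i=1,2,3$, with $|e_i|<\varepsilon_1$. Then the polygon is not minimizing.
\end{prop}

\begin{proof}
Admissibility and formula \eqref{eq:id1} are invariant under similarities. We first treat the case $e_i=0$.

Let $r$ be the distance to the six crossing points. Let $\chi=0$ where $r\le\delta^2$, let $\chi=1$ where $r\ge\delta$, and let $\chi$ be affine in $\log r$ in between. Then $\int|\nabla\chi|^2=12\pi/\log(1/\delta)$. For $\alpha\in\R$, set
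\[
w=\chi\cdot\big(\alpha\mathbf 1_K-(\log2)\,\mathbf 1_{V\setminus K}\big).
\]
This function is invariant under $\varrho$. By the table, it jumps only along the arcs $\Gamma_i$. It therefore defines a pair $(a,b)\in\E\times\E^*$, and all constraints other than those on the $\Gamma_i$ hold automatically. By symmetry, the three remaining constraints reduce to
\[
F_\delta(\alpha):=\int_{\Gamma_1}\big(e^{\win}-e^{\wout}\big)\dd s=0 .
\]
As $\delta\to0$, locally uniformly in $\alpha$,
\[
F_\delta(\alpha)\to\frac\pi3\Big(e^\alpha-\frac12\Big)+\pi\Big(\frac12-1\Big)=\frac\pi3\,(e^\alpha-2).
\]
So $F_\delta$ has a zero $\alpha_\delta$ with $\alpha_\delta\to\log2$. With this choice the pair $(u+a,v+b)$ is admissible.

The Dirichlet term in \eqref{eq:id1} is $O(1/\log(1/\delta))$. The three arcs have curvature $\pm1$, so
\[
\Delta=o(1)+6\int_{\Gamma_1}(\win-\wout)\dd s\ \longrightarrow\ 6\Big(\frac\pi3\cdot2\log2-\pi\log2\Big)=-2\pi\log2 .
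\]
This computation does not involve the rest of the polygon. Fix $\delta$ so small that $\Delta<-\pi\log2$.

For general $e_i$, let $G(z)=z+\sum_ie_i\chi_i(z)$. Here the $\chi_i$ are fixed smooth cutoffs with disjoint supports, and $\chi_i=1$ near $\Gamma_i$. For small $\varepsilon_1$, $G$ is a diffeomorphism that is $C^1$-close to the identity. The function $w\circ G^{-1}$ jumps only along the arcs $\Gamma_i+e_i$, and its traces there are translates of those of $w$. So the constraints and the boundary terms are unchanged. The Dirichlet term changes by $O(\varepsilon_1)$. Thus $\Delta<0$ for small $\varepsilon_1$, and $\U(\Phi(p))<I(\eta)$ by Corollary~\ref{cor:pairs}.
\end{proof}

\subsection{Deformation to a straight line}

\begin{lem}\label{lem:path}
There exists $n_0$ such that, for every $n\ge n_0$, some continuous path in $\PP_n$ joins a polygon with $\vartheta=0$ to a polygon that is not minimizing.
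\end{lem}

\begin{proof}
Take $\delta$ and $\varepsilon_1$ from Proposition~\ref{prop:three}. The arcs $\Gamma_i$ can be shrunk along themselves, straightened, and moved onto $\R$, while staying disjoint. By the isotopy extension theorem, there is a compactly supported smooth isotopy $(\Psi_\tau)_{\tau\in[0,1]}$ of $\C$ with $\Psi_0=\mathrm{id}$ and $\Psi_1(\R)\supset\Gamma_1\cup\Gamma_2\cup\Gamma_3$.

Choose $R$ such that the isotopy is supported in $\{|z|<R\}$. Parametrize $\Psi_\tau([-R,R])$ by $[0,1]$ at constant speed $L_\tau$, and let $\vartheta_\tau$ be its tangent angle, with $\vartheta_\tau(0)=0$. By continuity in $\tau$, also $\vartheta_\tau(1)=0$. The functions $\vartheta_\tau$ are simple, depend continuously on $\tau$, and have a common Lipschitz constant $M$. We have $\vartheta_0=0$. The function $\vartheta_1$ is affine on three disjoint intervals $[a_i,b_i]\subset(0,1)$, which correspond to the arcs $\Gamma_i$.

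By Lemma~\ref{lem:open} and compactness, we may fix $\varepsilon>0$ such that:
\begin{itemize}
\item every continuous function that vanishes outside $(0,1)$ and is within $4M\varepsilon$ of some $\vartheta_\tau$ is simple;
\item the intervals $[a_i,b_i+\varepsilon]$ are disjoint subsets of $(0,1)$;
\item $4L_1M\varepsilon<\varepsilon_1$.
\end{itemize}
For every large $n$, we can choose $n-1$ nodes with gaps at most $\varepsilon$ that include $0$, $1$, and all the points $a_i$, $b_i$ and $b_i+\varepsilon$. The path has two stages.

\noindent\textbf{Stage 1.} Keep the nodes fixed, and take the piecewise affine interpolant of $\vartheta_\tau$ for $\tau\in[0,1]$. It is within $M\varepsilon$ of $\vartheta_\tau$, so it is simple.

\noindent\textbf{Stage 2.} Keep interpolating $\vartheta_1$. For each $i$, slide the nodes in $(a_i,b_i+\varepsilon)$, preserving their order, until they lie in $[b_i,b_i+\varepsilon)$ with the first one at $b_i$. On $[a_i,b_i+\varepsilon]$, the function $\vartheta_1$ is within $2M\varepsilon$ of an affine function. So the interpolant stays within $4M\varepsilon$ of $\vartheta_1$, and it remains simple.

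At the end, $a_i$ and $b_i$ are consecutive nodes, and the interpolant $\vartheta$ equals $\vartheta_1$ on $[a_i,b_i]$. Moreover, $|\gamma_\vartheta-\gamma_{\vartheta_1}|\le4M\varepsilon$. After scaling by $L_1$ and translating, three arcs of the final polygon are therefore translates of the $\Gamma_i$ by less than $\varepsilon_1$. By Proposition~\ref{prop:three}, this polygon is not minimizing.
\end{proof}

This also proves the second statement of Proposition~\ref{prop:onearc}. We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge n_0$, and suppose that every $d\in\T_n$ has a unique minimizer. Let $\Sigma(d)\in\PP_n$ be the corresponding polygon, given by Proposition~\ref{prop:class}.

By Lemma~\ref{lem:open}, the map $\Sigma$ is continuous. It is injective because $\Phi\circ\Sigma=\mathrm{id}$. Both $\T_n$ and $\PP_n$ are open subsets of $\R^{2n-6}$. By invariance of domain, the set $\Sigma(\T_n)$ of minimizing polygons is open in $\PP_n$.

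This set is also closed in $\PP_n$, since it is the set of fixed points of the continuous map $\Sigma\circ\Phi$. It contains every polygon with $\vartheta=0$, as these have zero energy. It therefore contains the whole path of Lemma~\ref{lem:path}. But the endpoint of that path is not minimizing, a contradiction.
\end{proof}

\section{Differentiability of the minimal energy}

It remains to prove Theorem~\ref{thm:unique}(1). We first identify the linear term in Lemma~\ref{lem:support}.

\begin{lem}\label{lem:schwarz}
For a polygon, there are real numbers $r_j$ such that
\begin{equation}\label{eq:S}
Sf(z)=\sum_{j=1}^{n-1}\frac{r_j}{z-x_j},\qquad \sum_jr_j=\sum_jr_jx_j=0 .
\end{equation}
Moreover, $P_j(\log|f'|)=-2r_j$ for $2\le j\le n-2$. The same statements hold for $g$.
\end{lem}

\begin{proof}
Off the points $x_j$, the map $f$ sends $\R$ locally into a circle or a line. By reflection, $Sf$ extends holomorphically to $\C\setminus\{x_1,\dots,x_{n-1}\}$ and is real on $\R$.

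Put $u=\log|f'|$ and $F=f''/f'=\partial_1u-i\partial_2u$. With $\sigma$ as in the proof of Lemma~\ref{lem:neumann},
\[
F(z)=\frac1\pi\int_0^1\frac{\sigma(t)}{t-z}\dd t .
\]
Indeed, both sides have the same imaginary part and belong to $L^2(\HH)$. Since $\int\sigma=0$, we get $Sf=O(z^{-3})$ at $\infty$.

Since $\sigma\in L^4$, we have $|F|\le C(\operatorname{Im}z)^{-1/4}$. Hence $|Sf|\le C|\operatorname{Im}z|^{-5/4}$ near $[0,1]$. The mean value inequality for the subharmonic function $|Sf|^{1/2}$ then gives $|Sf(z)|\le C|z-x_j|^{-5/4}$ near $x_j$. So the poles are at most simple, and \eqref{eq:S} follows.

The first two terms in the integrand of \eqref{eq:P} add up to $-2\operatorname{Re}(F^2\,\bar\partial\psi_j)$. On the support of $\nabla\psi_j$, the function $u$ is smooth up to the boundary. After integration by parts in the horizontal variable, the third term becomes $4\operatorname{Re}(F'\,\bar\partial\psi_j)$. By the symmetry of $Sf$ and $\psi_j$,
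\[
\pi P_j(u)=4\operatorname{Re}\int_\HH Sf\,\bar\partial\psi_j=2\int_\C Sf\,\bar\partial\psi_j=-2\pi r_j .
\]
The statements for $g$ follow by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(1)]
Apply Lemma~\ref{lem:support} to a minimizing pair for $d$. Since $\U$ is locally bounded, we obtain, locally uniformly,
\begin{equation}\label{eq:semi}
\U(d')\le\U(d)+P\cdot(d'-d)+C|d'-d|^2,\qquad |P|\le C .
\end{equation}
Exchanging $d$ and $d'$ shows that $\U$ is locally Lipschitz.

Suppose that $\U$ is differentiable at $d$. Then \eqref{eq:semi} forces $P=\nabla\U(d)$ for every minimizer, and Lemma~\ref{lem:schwarz} gives \eqref{eq:acc}. The two linear relations in \eqref{eq:S} determine the remaining residues $r_1$ and $r_{n-1}$. So all minimizers have the same $Sf$. Their maps $f$ then differ by M\"obius maps fixing $\infty$, and their weldings coincide.

Conversely, suppose that $d$ has a unique minimizer, with vector $P$. For $d'$ near $d$, let $P'$ be the vector of any minimizer for $d'$. By Lemma~\ref{lem:compact}, $P'\to P$ as $d'\to d$. Applying \eqref{eq:semi} in both directions gives
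\[
P'\cdot(d'-d)-C|d'-d|^2\le\U(d')-\U(d)\le P\cdot(d'-d)+C|d'-d|^2 .
\]
Hence $\U$ is differentiable at $d$. Uniqueness for almost every $d$ follows from Rademacher's theorem.
\end{proof}

\appendix
\section{Exponential integrability of traces}

Let $X\subset\R$ be a bounded interval and $H_X\subset\HH$ the half-disc with diameter $X$. Means and $L^q$ norms on $X$ refer to normalized Lebesgue measure. We write $\bar a$ for the mean of $a$. All constants are universal.

\begin{lem}\label{lem:MT}
For $a\in\E$, we have $\|e^{a-\bar a}\|_1\le\exp\big(C\int_{H_X}|\nabla a|^2\big)$. If $a_m\to a$ weakly in $\E$, then $e^{a_m}\to e^a$ in $L^q_{\rm loc}(\R)$ for every $q<\infty$.
\end{lem}

\begin{proof}
By scaling, we may fix $X$. Map $H_X$ onto the unit disc by a bi-Lipschitz homeomorphism. The image of Lebesgue measure on $X$ is at most a constant times arclength. The inequality follows from \eqref{eq:LM} and the monotonicity of $\Lambda_\nu$ in $\nu$.

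Applied to multiples of $a_m$, the inequality bounds $e^{a_m}$ in every $L^q(X)$. The trace map into $L^2(X)$ is compact, so $a_m\to a$ in measure on $X$. This gives the second claim.
\end{proof}

\begin{lem}\label{lem:weighted}
Let $u\in\E$ with $\D(u)\le1$, and let $\nu=e^u\dd x$ on $X$. Then the middle third of $X$ has $\nu$-measure at least $|\nu|/C$. For all $a\in\E$,
\[
\Lambda_\nu(a)\le C|\nu|\int_{H_X}|\nabla a|^2 .
\]
\end{lem}

\begin{proof}
Let $\omega=e^u/\|e^u\|_1$. By Jensen's inequality and Lemma~\ref{lem:MT}, $\|\omega\|_2\le C$ and $\|1/\omega\|_1\le C$. The second bound and the Cauchy--Schwarz inequality give the first claim.

For the second claim, assume $\bar a=0$ and put $t=\int_{H_X}|\nabla a|^2$. Lemma~\ref{lem:MT}, applied to multiples of $a$, gives $\|e^{|a|}\|_4\le Ce^{Ct}$ and $\|a\|_8\le C\sqrt t$. If $t\le1$, take $c=0$ in \eqref{eq:Lambda} and use $e^a-1-a\le a^2e^{|a|}$. This gives
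\[
\Lambda_\nu(a)/|\nu|\le\|a\|_8^2\,\|e^{|a|}\|_4\,\|\omega\|_2\le Ct .
\]
If $t\ge1$, the first expression in \eqref{eq:Lambda} gives
\[
\Lambda_\nu(a)/|\nu|\le\log\big(\|e^a\|_2\|\omega\|_2\big)+\|a\|_2\|\omega\|_2\le Ct .\qedhere
\]
\end{proof}

\end{document}
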